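\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\GSO}{\operatorname{GSO}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\NG}{\Irr^{temp}_{ng}}

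\title{A Short Proof of the Theta Correspondences for $\GSp(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Takeda determined the local theta correspondences between $\GSp_4$ and the
groups $\GSO_{4,0}$, $\GSO_{2,2}$ and $\GSO_{3,3}$. We give a short proof of their
theorem, in every residue characteristic, based on one formula for the lift of an
induced representation and a count of Whittaker functionals.
\end{abstract}

\maketitle

\section{\bf Introduction}

In \cite{GT2}, Gan and Takeda computed the three theta correspondences on which their
proof \cite{GT1} of the local Langlands conjecture for $\GSp_4$ is built. This paper
reaches their results by a shorter route. Throughout, $F$ is a non-archimedean local
field of characteristic zero and $D$ is its quaternion division algebra. The partners
of $\GSp_4$ in the three correspondences are
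\[
\begin{cases}
\GSO_{4,0}\cong (D^\times\times D^\times)/\{(z,z^{-1})\},\\
\GSO_{2,2}\cong (\GL_2\times\GL_2)/\{(z,z^{-1})\},\\
\GSO_{3,3}\cong (\GL_4\times\GL_1)/\{(z,z^{-2})\}.
\end{cases}
\]
We write $\tau_1\boxtimes\tau_2$ for irreducible representations of the first two
groups and $\Pi\boxtimes\mu$ for those of the third. Conjugation by an isometry $c$ of
determinant $-1$ exchanges $\tau_1$ and $\tau_2$.

The words ``tempered'' and ``discrete series'' are always meant up to a twist. Let
$\NG$ be the set of non-generic tempered irreducible representations of $\GSp_4(F)$,
let $\theta$ denote the small theta lift, and let $\phi_\Pi$ be the $L$-parameter of
$\Pi$. In the following statement $\tau$ is a discrete series representation of
$\GL_2(F)$, and $J$ denotes a Langlands quotient. The representations $\chi\rtimes\tau$
and $\tau\rtimes\chi$ are induced from the Klingen and Siegel parabolic subgroups, and
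$\pi_{gen}(\tau)$, $\pi_{ng}(\tau)$ are the generic and non-generic summands of
$1\rtimes\tau$ (see \S\ref{S:reps}).

\begin{Thm}[{\cite[Thm. 1.1]{GT2}}]\label{T:main}
(i) The map $\theta$ is a bijection from $\Irr(\GSO_{4,0})/c$ onto $\NG$. It carries the
$\tau_1\boxtimes\tau_2$ with $\tau_1\not\cong\tau_2$ onto the non-generic supercuspidal
representations, and the others onto the representations $\pi_{ng}(\tau)$.

\smallskip\noindent
(ii) The map $\theta$ embeds $\Irr(\GSO_{2,2})/c$ into $\Irr(\GSp_4)\smallsetminus\NG$.
Its image is made up of
\begin{itemize}
\item[(a)] the generic discrete series $\pi$ for which $L(s,\pi,\std)$ has a pole at
$s=0$; these are exactly the lifts of the $\tau_1\boxtimes\tau_2$ with
$\tau_1\not\cong\tau_2$ both in the discrete series;
\item[(b)] the representations $\pi_{gen}(\tau)$, $J(\tau\rtimes\chi)$ and
$J(\chi_1\times\chi_2\rtimes\chi)$.
\end{itemize}

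\smallskip\noindent
(iii) The map $\theta$ embeds $\Irr(\GSp_4)\smallsetminus\NG$ into $\Irr(\GSO_{3,3})$.
The representations of $\GSp_4(F)$ missed by (i) and (ii) are
\begin{itemize}
\item[(a)] the generic discrete series $\pi$ for which $L(s,\pi,\std)$ has no pole at
$s=0$; their lifts are exactly the discrete series $\Pi\boxtimes\mu$ for which
$L(s,\wedge^2\phi_\Pi\otimes\mu^{-1})$ has a pole at $s=0$;
\item[(b)] the $J(\chi\rtimes\tau)$ with $\chi\neq1$; their lifts are exactly the
$\Pi\boxtimes\mu$ with $\phi_\Pi=\rho\oplus\chi\rho$ and $\mu=\chi\det\rho$, where
$\rho$ is irreducible of dimension two and $\chi\neq 1$.
\end{itemize}

\smallskip\noindent
(iv) If $\pi=\theta(\tau_1\boxtimes\tau_2)$ comes from $\GSO_{2,2}$, then its lift
$\Pi\boxtimes\mu$ to $\GSO_{3,3}$ is nonzero, with
$\phi_\Pi=\phi_{\tau_1}\oplus\phi_{\tau_2}$ and
$\mu=\omega_\pi=\det\phi_{\tau_1}=\det\phi_{\tau_2}$.
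\end{Thm}

We also recover the explicit lifts of \cite[Thms. 8.1--8.3]{GT2}; see
\S\ref{S:results}.

The proof in \cite{GT2} computes Kudla's filtration for similitude groups, specializes
it to four parabolic subgroups, and then follows each family of representations through
these filtrations. We use instead a single formula,
\[
\Theta(\delta\rtimes\pi_0)\cong\delta^\vee\rtimes\omega_\delta\Theta(\pi_0),
\]
which holds when the exponent of $\delta$ is small enough (Prop.~\ref{P:key}). Applied
to the smaller member of a dual pair, it says that lifting preserves Langlands data.
Applied to the larger member, it says that all constituents of the big lift of a
tempered $\pi$ are tempered. On $\GL_4$, tempered constituents are generic, so Whittaker
functionals count them. The count is one if $\pi$ is generic and zero otherwise. Thus
non-vanishing, vanishing and irreducibility for tempered representations all come out of
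one dimension count.

Several ingredients have a history. For isometry groups, formulas like the one above
are standard consequences of Kudla's filtration \cite{K}; see \cite{Mu},
\cite[Prop. 5.2]{AG} and, for a version with $\Ext$ groups, \cite{CZ}. The preservation
of temperedness and of Langlands data appears in \cite[Thm. 8.1]{GS} and
\cite[App. C]{GI}, which are the closest works to this one. They lead to Howe duality in
almost equal rank \cite{GT3}, and the dichotomy can now be read off from the general
conservation relation \cite{SZ}. Whittaker modules are used for generic discrete series
in \cite{MS} and for supercuspidal representations in \cite{GT2}, and the device of
proving non-vanishing by lifting back is taken from \cite[\S11]{GT2}.

Compared with these works, there are three savings. The Whittaker count removes the need
for Howe duality and the conservation relation beyond the supercuspidal case. The proof
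of the formula follows Kudla's orbit method, but never computes the boundary terms of his
filtration. Finally, one comparison of determinants replaces the calculation of
normalizing exponents for similitudes. The results on theta lifts that we quote are
listed in \S\ref{S:quoted} and \S\ref{S:L}; they are also inputs to \cite{GT1,GT2}.

\section{\bf Theta Lifts for Similitude Groups}

A \emph{space} will mean a symplectic space, a split quadratic space of even dimension,
or $D$ with its reduced norm. For a space $U$, let $G(U)$ be $\GSp(U)$ or $\GSO(U)$, let
$\lambda:G(U)\to F^\times$ be the multiplier, which is onto, and let
$G^1(U)=\ker\lambda$. For $U=0$ we take $G(U)=F^\times$ and $\lambda=\mathrm{id}$. Put
$n(U)=\dim U$ if $U$ is quadratic and $n(U)=\dim U+1$ if $U$ is symplectic, and write
$G_n$ for the split group with $n(U)=n$. So $G_0=G_1=F^\times$ and
\[
G_2=\GSO_{1,1},\quad G_3=\GL_2,\quad G_4=\GSO_{2,2},\quad G_5=\GSp_4,\quad
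G_6=\GSO_{3,3}.
\]
Let $\nu$ be the absolute value of $F$. We write $\chi\pi$ for the twist of $\pi$ by
$\chi\circ\lambda$ or $\chi\circ\det$, and $\omega_\pi$ for the central character. For a
representation $\delta$ of $\GL_k(F)$, define $e(\delta)$ by
$|\omega_\delta|=\nu^{k\,e(\delta)}$.

Let $X\subset U$ be isotropic, and write $U=X\oplus U_0\oplus X^*$. The stabilizer of
$X$ is $P=MN$ with $M=\GL(X)\times G(U_0)$, where $(a,g_0)$ acts on $X^*$ by
$\lambda(g_0)\,{}^ta^{-1}$. We write $m_P$ for the modulus character, $r_P$ for the
normalized Jacquet functor, and $\delta\rtimes\pi_0$ for the representation obtained
from $\delta\boxtimes\pi_0$ by normalized induction.

\subsection{\bf The lift.}
Let $U$ and $U'$ be spaces of opposite types, and set
\[ l=n(U')-n(U). \]
Fix a non-trivial additive character $\psi$. As in \cite[\S2]{GT1}, the Weil
representation $\omega=\omega_{U,U'}$ extends to
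$R_0=\{(g,g'):\lambda(g)\lambda(g')=1\}$, and $\Omega$ is its compact induction to
$G(U)\times G(U')$. For a representation $\pi$ of $G(U)$ of finite length, put
\[
\Theta(\pi)=(\Omega\otimes\pi^\vee)_{G(U)}=(\omega\otimes\pi^\vee)_{G^1(U)}.
\]
For irreducible $\pi$ this is the big theta lift, and $\theta(\pi)$ is its maximal
semisimple quotient. For $\pi$ and $\sigma$ of finite length,
\begin{equation}\label{E:sym}
\Hom(\Theta(\pi),\sigma)=\Hom(\Omega,\pi\boxtimes\sigma)=\Hom(\Theta(\sigma),\pi).
\end{equation}
The functor $\Theta$ turns injections into surjections, preserves central characters
and commutes with twisting. If $U$ is quadratic then $\Theta(\pi^c)=\Theta(\pi)$, and if
$U=0$ then $\Theta(\chi)=\chi\circ\lambda$. Unless another target is named,
representations of $G_n$ are lifted to $G_{n+1}$, and those of $\GSO_{4,0}$ to $G_5$.

\subsection{\bf The mixed model.}\label{SS:mixed}
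Given $X\subset U$ as above, $\omega$ is realized on the Schwartz functions $\varphi$ on
$\Hom(X,U')$ with values in $\omega_{U_0,U'}$ (see \cite{K}, \cite[Ch. 2]{MVW}). We need
three facts about this model.

\begin{itemize}
\item[(M1)] Let $(p,g')\in R_0$, with $p=(a,g_0)\in M$ and $t=\lambda(p)$. Then
\[
(\omega(p,g')\varphi)(t\,g'fa^{-1})
=|\det(a\otimes g')|^{1/2}\,\omega_{U_0,U'}(g_0,g')\,\varphi(f).
\]
\item[(M2)] The group $N$ acts on each value $\varphi(f)$ separately. Its subgroup $Z$
fixing $X^\perp$ pointwise is $\Sym^2X$ if $U$ is symplectic and $\wedge^2X$ if $U$ is
quadratic. It acts by $\psi$ of the pairing with the Gram form of $f$. If $f(X)$ is
isotropic, then $N/Z\cong X\otimes U_0$ acts through the subgroup $f(X)\otimes U_0$ of
the Heisenberg group.
\item[(M3)] Evaluation at $f=0$ identifies $\omega_{U_0,U'}$ with the coinvariants of
$\omega$ under the subgroup $X\otimes U'$ of the Heisenberg group.
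\end{itemize}

These are the usual formulas when $t=1$. For general $t$, it is enough to check (M1)
when the symplectic member of $(p,g')$ is a scalar on one Lagrangian and the identity on
a complementary one. The formula is then the definition of the extension to $R_0$ if $U$
is symplectic, and a partial Fourier transform of that definition if $U$ is quadratic.

\begin{Lem}\label{L:tower}
Suppose that $\dim X=1$ and $l=-1$. If $\pi_0\boxtimes\sigma$ is an irreducible quotient
of $\Omega_{U_0,U'}$, then
$\Hom(\Omega_{U,U'},(1\rtimes\pi_0)\boxtimes\sigma)\neq0$.
\end{Lem}

\begin{proof}
In this case $|\det(a\otimes g')|$ and $m_P(p)$ both equal $|a^2/t|^{\dim U'/2}$. So
evaluation at $0$ maps $r_P(\Omega_{U,U'})$ onto $1\boxtimes\Omega_{U_0,U'}$. Now apply
Frobenius reciprocity.
\end{proof}

\section{\bf Results of Kudla, Rallis, Roberts and Shimizu}\label{S:quoted}

Lifts to and from the full group $\GO(V)$ of a quadratic space $V$ are defined in the
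same way. Restricting a lift from $\GO(V)$ to $\GSO(V)$ gives the lift defined above,
and the lift of a representation of $\GSO(V)$ is that of its induction to $\GO(V)$. For
$\tilde\sigma\in\Irr(\GO(V))$, let $r(\tilde\sigma)$ be the least $r$ for which the lift
to $\GSp_{2r}$ is nonzero; the lift is then nonzero for all larger $r$. Let $\sgn$ be
the non-trivial character of $\GO(V)/\GSO(V)$.

\begin{Thm}\label{T:quoted}
(a) The big lift of an irreducible representation has finite length. For supercuspidal
representations of $\GSp_{2r}$ or $\GO(V)$, the big lift to the other group is zero or
irreducible, and inequivalent representations never have the same nonzero lift. Such a
lift is supercuspidal if the lift to the preceding member of the Witt tower vanishes.

\smallskip\noindent
(b) One has $r(\tilde\sigma)+r(\tilde\sigma\otimes\sgn)\geq\dim V$, with equality if
$V=D$.

\smallskip\noindent
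(c) Every supercuspidal representation of $\GSp_4(F)$ has a nonzero lift to
$\GSO_{4,0}$ or to $\GSO_{3,3}$.

\smallskip\noindent
(d) A discrete series representation $\tau_1\boxtimes\tau_2$ of $\GSO_{4,0}$ or
$\GSO_{2,2}$ has a nonzero lift to $\GL_2$ if and only if $\tau_1\cong\tau_2$. The lift
then has the Jacquet--Langlands transfer $\JL(\tau_1)$ as a quotient, where
$\JL(\tau_1)=\tau_1$ in the split case.
\end{Thm}

Part (a) is due to Kudla \cite{K} (see \cite[Ch. 3]{MVW}, and
\cite[Lemma 2.2, Prop. 2.3]{GT1} for similitudes). In (b), the inequality is due to
Rallis \cite[Appendix]{Ra} and the equality to Roberts \cite{Ro}; both are also covered
by \cite{SZ}. Part (c) is due to Kudla and Rallis \cite[Thms. 3.8, 3.9]{KR}, and (d) is
Shimizu's correspondence \cite{Shi,Ro}.

\section{\bf Whittaker Functionals on Theta Lifts}

For $3\leq n\leq6$, the generic characters of a maximal unipotent subgroup of $G_n$ are
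all conjugate. By exactness of twisted coinvariants and uniqueness of Whittaker models,
the dimension of the space of Whittaker functionals on a representation of finite length
is its number of generic constituents. The following is well known (cf.
\cite[Prop. 4.1]{MS}), and we include the proof.

\begin{Prop}\label{P:whit}
Let $\pi\in\Irr(G_n)$ with $n=3,4,5$. Then $\Theta(\pi)$ has exactly one generic
constituent if $\pi$ is generic, and none otherwise. Lifts from $\GSO_{4,0}$ to $G_5$
have no generic constituent.
\end{Prop}

\begin{proof}
Let $G(U)$ be the target group and $G(U')$ the source. Take $X\subset U$ maximal
isotropic, of dimension $k=2$ or $3$, so that $\omega$ consists of functions of
$(f_1,\dots,f_k)\in U'^{\,k}$. A maximal unipotent subgroup of $G(U)$ is
$N_k\ltimes N$, where the upper unitriangular group $N_k\subset\GL(X)$ acts by
$f_j\mapsto f_j+\sum_{i<j}a_{ij}f_i$.

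We use the generic character which is $\psi(\sum a_{i,i+1})$ on $N_k$ and is given on
$N$ by the following Gram form: $\langle f_{k-1},f_k\rangle=1$ if $U'$ is symplectic,
$(f_k,f_k)=1$ if $U'$ is quadratic, and all other products vanish. By (M2), taking
twisted $N$-coinvariants restricts $\varphi$ to the tuples with this Gram form. The
tuples with $f_1=0$ contribute nothing, because the root group of $a_{12}$ fixes them
while the character is non-trivial on it. For $U'=D$ there are no other tuples.

In the split cases, the remaining tuples are linearly independent and form one
$G^1(U')$-orbit by Witt's theorem. (When $U'$ is quadratic, some reflection fixes $f_1$
and $f_2$, so the determinant is no obstruction.) The elements of $G^1(U')$ which move a
given tuple within its $N_k$-orbit form a maximal unipotent subgroup $N'$, and
$\psi(\sum a_{i,i+1})$ is a generic character of $N'$. Hence the Whittaker coinvariants
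of $\omega$ are $\ind_{N'}^{G^1(U')}\psi'$ with $\psi'$ generic. Those of $\Theta(\pi)$
are therefore the Whittaker coinvariants of $\pi^\vee$, which is a twist of $\pi$.
\end{proof}

\section{\bf Representations of $\GSp_4$, $\GSO_{2,2}$ and $\GSO_{3,3}$}\label{S:reps}

We write $\times$ for normalized induction in general linear groups, $\st$ for the
Steinberg representation of $\GL_2$, and $\st_\chi=\chi\,\st$. For supercuspidal $\tau$,
the generic constituent of $\nu^{1/2}\tau\times\nu^{-1/2}\tau$ is denoted $\St(\tau)$.

\subsection{\bf The orthogonal groups.}
For representations $\delta$, $\tau_1$, $\tau_2$ of $\GL_2(F)$, one has
\begin{align}
\delta\rtimes\chi&=(\chi\omega_\delta\times\chi)\boxtimes\chi\delta
&&\text{on }G_4,\label{E:D1}\\
\chi\rtimes(\tau_1\boxtimes\tau_2)&=(\chi\tau_1\times\tau_2)\boxtimes\chi\omega_{\tau_1}
&&\text{on }G_6,\label{E:D2}\\
\delta\rtimes(\chi\circ\lambda)&=(\chi\omega_\delta\times\chi\delta\times\chi)
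\boxtimes\chi^2\omega_\delta&&\text{on }G_6.\label{E:D3}
\end{align}
To check this, let $G_4$ act on $F^2\otimes F^2$ and let $(g,z)\in G_6$ act on
$\wedge^2F^4$ by $z\wedge^2g$. The element $(\mathrm{diag}(s,u),g)$ acts on
$e_1\otimes F^2$ by $sg$, with multiplier $su\det g$. The element
$(\mathrm{diag}(\alpha,\beta),z)$ acts on $e_1\wedge e_2$ by $z\det\alpha$ and on $U_0$
by $(z\alpha,\beta)$. The element $(\mathrm{diag}(s,g,u),z)$ acts on
$e_1\wedge\langle e_2,e_3\rangle$ by $zsg$, with multiplier $z^2su\det g$.

\subsection{\bf Tempered representations of $\GSp_4$.}\label{SS:temp}
We recall the classification of Sally and Tadi\'c \cite{ST} (see also \cite{RS}).
Induction from a unitary discrete series representation of a proper Levi subgroup is
irreducible, with the exception, up to twist, of
$1\rtimes\tau=\pi_{gen}(\tau)\oplus\pi_{ng}(\tau)$. The non-supercuspidal discrete
series are generic, and they are the following submodules:
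\begin{itemize}
\item $\St(\tau,\chi)\subset\nu^{1/2}\tau\rtimes\nu^{-1/2}\chi$, where
$\tau\not\cong\st$ is in the discrete series and $\omega_\tau=1$;
\item $\St(\chi,\tau)\subset\chi\nu\rtimes\nu^{-1/2}\tau$, where $\tau$ is
supercuspidal, $\chi\neq1$ and $\chi\tau\cong\tau$;
\item $\chi\St_{\GSp_4}\subset\nu^2\rtimes\nu^{-1}\st_\chi$.
\end{itemize}
So $\NG$ consists of the $\pi_{ng}(\tau)$ and the non-generic supercuspidal
representations.

\subsection{\bf Langlands quotients.}\label{SS:lang}
Call a representation $\delta$ of $\GL_2(F)$ \emph{dominant} if it is a discrete series
with $e(\delta)\geq0$, or is $\chi_1\times\chi_2$ with $e(\chi_1)\geq e(\chi_2)\geq0$. A
\emph{standard module} of $G_4$ or $G_5$ is $\delta\rtimes\chi$ with $\delta$ dominant
or, on $G_5$, is $\chi\rtimes\tau$ with $\tau$ a discrete series and $e(\chi)\geq0$. We
write all of these as
\[ S=\delta_1\times\dots\times\delta_j\rtimes\pi_0\qquad(j=1,2), \]
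with $\delta_i$ a discrete series of $\GL_{k_i}(F)$ and $\pi_0$ one of $G_0$, $G_1$ or
$G_3$. Apart from $1\rtimes\tau$, the module $S$ has a unique irreducible quotient
$J(S)$; we set $J(1\rtimes\tau)=\pi_{gen}(\tau)$.

The $J(S)$ and the $\pi_{ng}(\tau)$ exhaust the irreducible representations of $G_5$
outside the discrete series. On $G_4$, \eqref{E:D1} gives
$J(\delta\rtimes\chi)=J(\chi\omega_\delta\times\chi)\boxtimes\chi J(\delta)$. Every
$\tau_1\boxtimes\tau_2$ outside the discrete series has this form up to $c$: put first a
non-discrete factor with the largest gap between its two exponents.

For $\pi\in\Irr(G_n)$, let $\|\pi\|$ be the length of the Langlands exponent of $\pi$,
taken modulo twists. It vanishes exactly for tempered $\pi$, and
$\|J(S)\|^2=\sum k_ie(\delta_i)^2$. We use two parts of the Langlands classification
\cite[XI.2]{BW}. First, $J(S)$ embeds in
\begin{equation}\label{E:C}
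C=\delta_1^\vee\times\dots\times\delta_j^\vee\rtimes
\omega_{\delta_1}\cdots\omega_{\delta_j}\pi_0,
\end{equation}
which has the same constituents as $S$. Second, if $J(S)$ is not tempered, every other
constituent $\pi'$ satisfies $\|\pi'\|<\|J(S)\|$.

\section{\bf Lifts of Induced Representations}

The next proposition is proved in the appendix.

\begin{Prop}\label{P:key}
Let $U$ and $U'$ be split, and let $X\subset U$ be isotropic of dimension $k\geq 1$. Let
$\delta\in\Irr(\GL(X))$, and let $\pi_0$ be a representation of $G(U_0)$ of finite
length. Suppose that $\delta$ is tempered with $e(\delta)<\frac{l+1}2$, or that $k=1$
and $\delta\neq\nu^{(l+1)/2}$. Then
\[
\Theta(\delta\rtimes\pi_0)\cong\bigoplus_Y\ \delta^\vee\rtimes\omega_\delta\Theta(\pi_0).
\]
Here $Y$ runs over the $G(U')$-orbits of isotropic $k$-dimensional subspaces of $U'$,
the induction is from the stabilizer of $Y$, and $\pi_0$ is lifted to $G(Y^\perp/Y)$.
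When $l=1$ there is exactly one summand.
\end{Prop}

If $\delta\boxtimes\pi_0$ is a constituent of $r_P(\pi)$, for the stabilizer $P$ of some
nonzero isotropic subspace, we call $e(\delta)$ an \emph{exponent} of $\pi$. For
$3\leq n\leq 6$, Casselman's criterion says that an irreducible representation of $G_n$
is tempered if and only if its exponents are all $\geq0$. Likewise
$\delta\in\Irr(\GL(X))$ is tempered if and only if $e(\delta')\geq e(\delta)$ for every
constituent $\delta'\boxtimes\delta''$ of its Jacquet modules along stabilizers of
subspaces of $X$.

\begin{Prop}\label{P:temp}
If $\pi\in\Irr(G_n)$ is tempered, $n=3,4,5$, then every constituent of $\Theta(\pi)$ is
tempered.
\end{Prop}

\begin{proof}
Suppose not. The smallest exponent of $\Theta(\pi)$ is then negative; let it come from a
constituent $\delta\boxtimes\sigma_0$ of $r_P(\Theta(\pi))$. The generalized eigenspaces
of the centre of $\GL(X)$ are direct summands, so we may take $\delta\boxtimes\sigma_0$
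to be a quotient. By minimality and transitivity of Jacquet functors, $\delta$ is
tempered.

Frobenius reciprocity gives a nonzero map $\Theta(\pi)\to\delta\rtimes\sigma_0$, and
\eqref{E:sym} turns it into a nonzero map $\Theta(\delta\rtimes\sigma_0)\to\pi$. By
Prop.~\ref{P:key} with $l=-1$, $\pi$ is a quotient of $\delta^\vee\rtimes T$ for some
smooth $T$. Then $\pi^\vee$ embeds in $\delta\rtimes T^\vee$, so $e(\delta)<0$ is an
exponent of the tempered representation $\pi^\vee$. This is a contradiction.
\end{proof}

\begin{Cor}\label{C:count}
Let $\pi$ be a tempered irreducible representation of $G_3$ or $G_5$. If $\pi$ is
generic, then $\Theta(\pi)$ is irreducible, tempered and generic. Otherwise
$\Theta(\pi)=0$. In particular, $\Theta(\tau)=\tau\boxtimes\tau$ for every discrete
series $\tau$ of $G_3$.
\end{Cor}

\begin{proof}
Tempered representations of $\GL_2$ and $\GL_4$ are generic. So all constituents of
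$\Theta(\pi)$ are generic, and Prop.~\ref{P:whit} counts them. The last assertion now
follows from Thm.~\ref{T:quoted}(d).
\end{proof}

\section{\bf The Explicit Correspondences}\label{S:results}

\begin{Thm}\label{T:D}
For $\sigma=\tau_1\boxtimes\tau_2\in\Irr(\GSO_{4,0})$, the lift $\Theta(\sigma)$ is
irreducible. It is $\pi_{ng}(\JL(\tau_1))$ if $\tau_1\cong\tau_2$, and is non-generic
supercuspidal otherwise. This defines a bijection $\Irr(\GSO_{4,0})/c\to\NG$.
\end{Thm}

\begin{Thm}\label{T:22}
For $\sigma\in\Irr(\GSO_{2,2})$, the lift $\theta(\sigma)$ is irreducible and is given
by rows 1--4 of Table~\ref{table}. It determines $\sigma$ up to $c$.
\end{Thm}

\begin{Thm}\label{T:33}
Let $\pi\in\Irr(\GSp_4)$. If $\pi\in\NG$, its lift to $\GSO_{3,3}$ is zero. Otherwise
$\theta(\pi)=\Pi\boxtimes\mu$ is irreducible, is given by Table~\ref{table}, and
determines $\pi$. In rows 1--4, where $\pi=\theta(\tau_1\boxtimes\tau_2)$, one has
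$\phi_\Pi=\phi_{\tau_1}\oplus\phi_{\tau_2}$ and $\mu=\det\phi_{\tau_i}$.
\end{Thm}

\begin{table}[ht]
\caption{The lifts $\sigma\mapsto\pi\mapsto\Pi\boxtimes\mu$. Here $\tau$ is a discrete
series, $\delta$ is dominant, and ``s.c.'' means supercuspidal.}\label{table}
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|c|}\hline
 &\sigma\in\Irr(\GSO_{2,2})&\pi\in\Irr(\GSp_4)&\Pi&\mu\\ \hline\hline
1&\tau_1\boxtimes\tau_2,\ \tau_1\not\cong\tau_2\text{ s.c.}&\text{generic s.c.}
 &\tau_1\times\tau_2&\omega_{\tau_1}\\ \hline
2&\st_\chi\boxtimes\chi\tau,\ \tau\not\cong\st&\St(\tau,\chi)
 &\st_\chi\times\chi\tau&\chi^2\\ \hline
3&\tau\boxtimes\tau&\pi_{gen}(\tau)&\tau\times\tau&\omega_\tau\\ \hline
4&J(\chi\omega_\delta\times\chi)\boxtimes\chi J(\delta)&J(\delta\rtimes\chi)
 &J(\chi\omega_\delta\times\chi\delta\times\chi)&\chi^2\omega_\delta\\ \hline
5&\text{none}&\text{other generic s.c.}&\text{s.c.}&\omega_\pi\\ \hline
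6&\text{none}&\St(\chi,\tau)&\St(\tau)&\chi\omega_\tau\\ \hline
7&\text{none}&\chi\St_{\GSp_4}&\chi\St_{\GL_4}&\chi^2\\ \hline
8&\text{none}&J(\chi\rtimes\tau),\ \chi\neq1&J(\chi\tau\times\tau)&\chi\omega_\tau\\ \hline
\end{array}
\]
\end{table}

\section{\bf Proof of Theorem \ref{T:D}}

The letters (a)--(d) refer to Thm.~\ref{T:quoted}. If $\tau_1\not\cong\tau_2$, then
$\sigma$ induces to an irreducible representation $\tilde\sigma$ of $\GO(D)$ with
$\tilde\sigma\otimes\sgn\cong\tilde\sigma$. By (b), $r(\tilde\sigma)=2$, so
$\Theta(\sigma)$ is irreducible and supercuspidal by (a).

If $\tau_1\cong\tau_2$, then $\Theta(\sigma)$ is the sum of the lifts of the two
extensions of $\sigma$ to $\GO(D)$. One extension has $r\leq1$ by (d), so the other has
$r\geq3$ by (b). Hence $\Theta(\sigma)$ is irreducible by (a). It embeds in
$1\rtimes\JL(\tau_1)$ by (d) and Lemma~\ref{L:tower}.

In both cases $\Theta(\sigma)$ is non-generic by Prop.~\ref{P:whit}. This proves the
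description of the lift, and (a) gives injectivity. Every $\pi_{ng}(\tau)$ is in the
image. A non-generic supercuspidal representation has zero lift to $\GSO_{3,3}$ by
Cor.~\ref{C:count}, so it is in the image by (c). \qed

\section{\bf Proof of Theorems \ref{T:22} and \ref{T:33}}

By \S\ref{S:reps}, the table accounts for all of $\Irr(G_4)/c$ and all of
$\Irr(G_5)\smallsetminus\NG$. The vanishing on $\NG$ is part of Cor.~\ref{C:count}.

\subsection{\bf Tempered representations of $\GSO_{2,2}$.}

\begin{Lem}\label{L:22}
If $\sigma=\tau_1\boxtimes\tau_2\in\Irr(G_4)$ is tempered, then $\theta(\sigma)$ is
irreducible, tempered and generic, and its lift to $G_6$ is
$(\tau_1\times\tau_2)\boxtimes\omega_{\tau_1}$.
\end{Lem}

\begin{proof}
By Prop.~\ref{P:whit}, $\Theta(\sigma)$ has exactly one generic constituent. Let $\pi$
be any irreducible quotient of $\Theta(\sigma)$; it is tempered by Prop.~\ref{P:temp}.
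Lemma~\ref{L:tower} gives a nonzero map from $\Theta(\pi)$ to $1\rtimes\sigma$, which by
\eqref{E:D2} is the irreducible representation
$(\tau_1\times\tau_2)\boxtimes\omega_{\tau_1}$. By Cor.~\ref{C:count}, $\pi$ is generic
and this map is an isomorphism. So every summand of $\theta(\sigma)$ is generic, and
there is only one.
\end{proof}

\subsection{\bf Representations outside the discrete series.}
Let $S=\delta_1\times\dots\times\delta_j\rtimes\pi_0$ be a standard module of $G_n$,
$n=4,5$, and put
\[ S^+=\delta_1\times\dots\times\delta_j\rtimes\Theta(\pi_0). \]
Here $\Theta(\pi_0)$ is $\chi\circ\lambda$ if $\pi_0=\chi$, and is $\tau\boxtimes\tau$
if $\pi_0=\tau$. For $n=4$, $S^+$ is the standard module $\delta\rtimes\chi$ of $G_5$.
For $n=5$, it is a standard module of $\GL_4$ in the usual sense, by \eqref{E:D2} and
\eqref{E:D3}. In both cases it has a unique irreducible quotient $J(S^+)$, and
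$\|J(S^+)\|=\|J(S)\|$.

\begin{Lem}\label{L:lang}
One has $\theta(J(S))=J(S^+)$.
\end{Lem}

\begin{proof}
Put $\pi=J(S)$ and $\pi^+=J(S^+)$, and embed $\pi$ in the module $C$ of \eqref{E:C}.
Since $e(\delta_i^\vee)\leq0$, Prop.~\ref{P:key} with $l=1$ applies to each
$\delta_i^\vee$ in turn and gives $\Theta(C)\cong S^+$. Thus $\Theta(\pi)$ is a quotient
of $S^+$, and
\begin{equation}\label{E:bound}
\theta(\pi)=\pi^+\quad\text{or}\quad\theta(\pi)=0.
\end{equation}
If $\pi$ is tempered, it is generic, and Prop.~\ref{P:whit} excludes the second case.

Suppose that $\pi$ is not tempered. By \eqref{E:sym}, the surjection
$\Theta(C)\to\pi^+$ gives a nonzero map $\Theta(\pi^+)\to C$, where $\pi^+$ is lifted
back to $G_n$. Let $\pi'$ be an irreducible quotient of its image. Then $\pi'$ is a
constituent of $C$, and $\pi^+$ is a quotient of $\Theta(\pi')$. As $\pi^+$ is not
tempered, neither is $\pi'$, by Prop.~\ref{P:temp}. So \eqref{E:bound} applies to
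$\pi'$, after conjugating by $c$ if necessary, and yields
$\|\pi'\|=\|\pi^+\|=\|\pi\|$. By \S\ref{SS:lang}, this forces $\pi'\cong\pi$. Hence
$\theta(\pi)\neq0$.
\end{proof}

With \eqref{E:D1}--\eqref{E:D3}, this lemma gives the lifts in rows 4 and 8.

\subsection{\bf Discrete series.}
In rows 1--3, Lemma~\ref{L:22} supplies $\Pi\boxtimes\mu$ and shows that
$\pi=\theta(\sigma)$ is generic. It remains to identify $\pi$.

In row 1, the lift of $\sigma$ to $\GL_2$ vanishes, so $\pi$ is supercuspidal by
Thm.~\ref{T:quoted}(a),(d). In row 3, Thm.~\ref{T:quoted}(d) and Lemma~\ref{L:tower}
give a nonzero map from $\Theta(\sigma)$ to the semisimple representation
$1\rtimes\tau$, so $\pi=\pi_{gen}(\tau)$. In row 2, \eqref{E:D1} embeds $\sigma$ in
$\nu^{1/2}\tau\rtimes\nu^{-1/2}\chi$. By Prop.~\ref{P:key}, $\pi$ is the generic
constituent of $\nu^{-1/2}\tau\rtimes\nu^{1/2}\chi$, which is $\St(\tau,\chi)$.

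In rows 5--7, $\Theta(\pi)$ is irreducible and generic by Cor.~\ref{C:count}. For rows 6
and 7, we apply Prop.~\ref{P:key} with $k=1$ to the embeddings of \S\ref{SS:temp}. By
\eqref{E:D2}, $\Theta(\pi)$ is the generic constituent of
\[
(\nu^{-1/2}\tau\times\nu^{1/2}\tau)\boxtimes\chi\omega_\tau
\qquad\text{or}\qquad
(\nu^{-1}\st_\chi\times\nu\,\st_\chi)\boxtimes\chi^2
\]
respectively, as claimed. In row 5, the lift of $\pi$ to $G_4$ vanishes, since only row
1 produces supercuspidal representations from $G_4$. So $\Theta(\pi)$ is supercuspidal
by Thm.~\ref{T:quoted}(a).

\subsection{\bf Parameters and injectivity.}
In rows 1--4, the table shows that $\phi_\Pi=\phi_{\tau_1}\oplus\phi_{\tau_2}$ and
$\mu=\det\phi_{\tau_i}$. The unordered pair $\{\phi_{\tau_1},\phi_{\tau_2}\}$ can be
recovered from $(\phi_\Pi,\mu)$: each irreducible two-dimensional summand is one of its
members, and the one-dimensional summands pair off as $\{\alpha,\mu\alpha^{-1}\}$. So
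the composite of the two lifts is injective on $\Irr(G_4)/c$. Hence the first lift is
injective, and so is the second on rows 1--4.

In row 8, $\phi_\Pi=\chi\phi_\tau\oplus\phi_\tau$ has two irreducible summands, neither
of determinant $\mu$. So $\Pi\boxtimes\mu$ occurs in no other row. It determines
$(\chi,\tau)$ up to replacement by $(\chi^{-1},\chi\tau)$. This replacement respects
$e(\chi)\geq0$ only when $e(\chi)=0$, and then it does not change $\pi$.

Rows 5--7 are the only ones in which $\Pi$ is a discrete series, and they give three
different kinds of $\Pi$. In rows 6 and 7, $\Pi\boxtimes\mu$ visibly determines $\pi$.
If two representations in row 5 have the same lift to $\GSO_{3,3}$, their lifts to
$\GO_{3,3}$ are equal or differ by $\sgn$. The latter contradicts
Thm.~\ref{T:quoted}(b), since $2+2<6$. So the two representations are equivalent by
Thm.~\ref{T:quoted}(a).

This proves injectivity. It also shows that the representations in rows 5--8 do not come
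from $G_4$, and both theorems follow. \qed

\section{\bf $L$-factors and the Proof of Theorem \ref{T:main}}\label{S:L}

Parts (i), (ii)(b) and (iv) of Thm.~\ref{T:main} are now proved, as are the injectivity
statements. Part (iii)(b) is row 8, since replacing $(\rho,\chi)$ by
$(\chi\rho,\chi^{-1})$ always lets us assume $e(\chi)\geq0$. Two assertions are left:
\begin{itemize}
\item[(A)] a generic discrete series $\pi$ lies in row 1 or 2 if and only if
$L(s,\pi,\std)$ has a pole at $s=0$;
\item[(B)] a discrete series $\Pi\boxtimes\mu$ lies in rows 5--7 if and only if
$L(s,\wedge^2\phi_\Pi\otimes\mu^{-1})$ has a pole at $s=0$.
\end{itemize}

For supercuspidal representations we rely on the same two results as Gan and Takeda; see
\cite[\S\S4--5]{GT1} for their formulation on similitude groups. By Mui\'c and Savin
\cite{MS}, a generic supercuspidal representation of $G_n$, $n=5,6$, has a nonzero lift
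to $G_{n-1}$ exactly when Shahidi's standard $L$-factor has a pole at $s=0$. By Henniart
\cite{He}, the standard $L$-factor of $\Pi\boxtimes\mu$ is
$L(s,\wedge^2\phi_\Pi\otimes\mu^{-1})$. This gives (A) and (B) in that case.

The other cases are direct calculations. Let $S_r$ be the $r$-dimensional irreducible
representation of $\SL_2(\mathbb C)$. For a tempered representation or a bounded
parameter, the $L$-factor has a pole at $0$ exactly when the $\gamma$-factor vanishes
there. For a bounded parameter, this happens exactly when it contains the trivial
representation.

If $\pi\subset\delta\rtimes\pi_0$ is generic, multiplicativity \cite[Thm. 3.5]{Sh} gives
\[ \gamma(s,\pi,\std)=\gamma(s,\delta)\,\gamma(s,\delta^\vee)\,\gamma(s,\pi_0,\std). \]
The last factor is $\gamma(s,1)$ on $G_1$ and $\gamma(s,\Ad\phi_{\pi_0})$ on $G_3$
\cite{GJ,Sh}. In rows 2, 6 and 7 we therefore get the $\gamma$-factors of
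\[
(\phi_\tau\otimes S_2)\oplus1,\qquad(\chi\otimes S_3)\oplus\rho,\qquad S_5,
\]
where $\Ad\phi_\tau=\chi\oplus\rho$ in row 6. Only the first contains $1$, which proves
(A).

A non-supercuspidal discrete series of $\GL_4(F)$ is $\St(\tau)$ with $\tau$
supercuspidal, or $\chi\St_{\GL_4}$. The exterior squares of their parameters are
\[
\omega_\tau\Ad\phi_\tau\oplus(\omega_\tau\otimes S_3)
\qquad\text{and}\qquad\chi^2\oplus(\chi^2\otimes S_5).
\]
The first contains $\mu$ exactly when $\mu=\chi\omega_\tau$ with $\chi\neq1$ and
$\chi\tau\cong\tau$. The second contains $\mu$ exactly when $\mu=\chi^2$. These are rows
6 and 7, which proves (B) and completes the proof of Thm.~\ref{T:main}. \qed

\appendix
\section{\bf Proof of Proposition \ref{P:key}}

By Frobenius reciprocity,
\[
\Theta(\delta\rtimes\pi_0)=
\bigl(\omega_N\otimes m_P^{-1/2}\otimes\delta^\vee\otimes\pi_0^\vee\bigr)
_{\GL(X)\times G^1(U_0)}.
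\]
By (M2), $\omega_N$ is the space of compactly supported sections of an equivariant sheaf
on $\Hom(X,U')$, in the sense of \cite{BZ}. Its stalk at $f$ is the space of
coinvariants of $\omega_{U_0,U'}$ for the action of $N$ at $f$. We filter $\omega_N$ by
the rank of $f$.

\subsection{\bf Non-injective maps contribute nothing.}
On $\GL(X)$ one has $m_P=|\det|^{\dim U-k\pm1}$, with the plus sign if $U$ is
symplectic. So by (M1), an element of $\GL(X)$ fixing $f$ acts on the stalk at $f$,
twisted by $m_P^{-1/2}$, by the scalar $|\det|^{(l+k)/2}$.

Let $K\subset X$ have dimension $d\geq1$. The elements which preserve $K$ and act
trivially on $X/K$ fix every $f$ with kernel $K$. Hence the twisted sections over the
stratum $\dim\ker f=d$ form a $\GL(X)$-module
\[ A=(\nu^{(l+d)/2}\circ{\det}_K)\times B \]
for some smooth representation $B$ of $\GL(X/K)$. The exponent has dropped by $(k-d)/2$
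because induction is normalized. If $r$ is the corresponding Jacquet functor, then
\[
\Ext^i(A,\delta)=\Ext^i(\delta^\vee,A^\vee)
=\Ext^i\bigl(r(\delta^\vee),\,(\nu^{-(l+d)/2}\circ{\det}_K)\boxtimes B^\vee\bigr).
\]
These groups vanish for all $i$, because the centre of $\GL(K)$ acts on the second
argument by a character which does not occur in the first. For $k=1$ this is the
hypothesis on $\delta$. For tempered $\delta$, every constituent
$\delta'\boxtimes\delta''$ of $r(\delta^\vee)$ has
\[ e(\delta')\geq-e(\delta)>-\tfrac{l+1}2\geq-\tfrac{l+d}2. \]
So passing to the sections supported on injective $f$ does not change
$\Hom_{\GL(X)}(-,\delta)$. Therefore it does not change the predual
$(-\otimes\delta^\vee)_{\GL(X)}$ either.

\subsection{\bf Injective maps.}
By (M2), the stalk at $f$ vanishes unless $Y=f(X)$ is isotropic. In that case, let $P'$
be the stabilizer of $Y$, with unipotent radical $N'$, and put $U_0'=Y^\perp/Y$. By (M2)
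and (M3), the latter applied to $Y\subset U'$, the stalk is $\omega_{U_0,U_0'}$, and
$N'$ acts trivially on it.

The unimodular group $\GL(X)$ acts freely on these $f$, and the quotient is the variety
of isotropic $k$-dimensional subspaces of $U'$. Integration over the $\GL(X)$-orbits
thus identifies $\Theta(\delta\rtimes\pi_0)$ with the sum, over the orbits of $Y$, of
the representations induced without normalization from the $P'$-module
\[
E=\bigl(\omega_{U_0,U_0'}\otimes m_P^{-1/2}\otimes\delta^\vee\otimes\pi_0^\vee\bigr)
_{G^1(U_0)}.
\]
To find the action on $E$, identify $X$ with $Y$ by $f$. Let
$p'=(b,g_0')\in\GL(Y)\times G(U_0')$ have multiplier $t^{-1}$. Choose $g_0\in G(U_0)$
with multiplier $t$, and put $p=(tb,g_0)$. Then $(p,p')\in R_0$ fixes $f$. By (M1), used
once for $X$ and once for $Y$, it acts by
\[
\left(\frac{|\det_{X\otimes U'}|\,|\det_{U_0\otimes Y}|}{m_P(p)}\right)^{1/2}
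\omega_{U_0,U_0'}(g_0,g_0')\otimes\delta^\vee(tb)\otimes\pi_0^\vee(g_0),
\]
where the determinants are those of $(p,p')$. Since
$\delta^\vee(tb)=\omega_\delta(\lambda(g_0'))\,\delta^\vee(b)$, we obtain
$E=m_{P'}^{1/2}\otimes(\delta^\vee\boxtimes\omega_\delta\Theta(\pi_0))$, and hence the
proposition, provided that
\begin{equation}\label{E:det}
|{\det}_{X\otimes U'}|\,|{\det}_{U_0\otimes Y}|=m_P(p)\,m_{P'}(p').
\end{equation}

Write $[t]$ for multiplying the action of $(p,p')$ by $t$, so that $X\cong Y[t]$. The
graded pieces of $\Lie N$ and $\Lie N'$ are
\[
\Hom(U_0,X)\cong U_0\otimes Y,\qquad\Hom(U_0',Y)\cong X\otimes U_0',
\]
together with $\Lie Z$ and $\Lie Z'$. As $U$ and $U'$ have opposite types, one of the
last two is $(\Sym^2Y)[t]$ and the other is $(\wedge^2Y)[t]$, so their sum is
$X\otimes Y$. On the other hand, the graded pieces of $X\otimes U'$ are $X\otimes Y$,
$X\otimes U_0'$ and $X\otimes Y^*[t^{-1}]\cong\End(Y)$. The determinant on $\End(Y)$ is
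$1$, and \eqref{E:det} follows. \qed

\end{document}
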